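\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{introthm}{Main Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\cVec}{\mathrm{Vec}}
\newcommand{\FS}{\mathrm{FSexp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{Conformal weights of twisted modules\\ and exponents of graded fusion categories}
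\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the modules of a strongly rational vertex operator algebra have conformal weights in $\frac1N\Z$. We prove that the modules twisted by an automorphism of order $n$ have conformal weights in $\frac{1}{2n^2N}\Z$, and we determine exactly when the factor $2$ is needed. The same bound holds for the Frobenius--Schur exponent of a graded extension of a spherical fusion category. It depends neither on the rank nor on the dimension, and it is attained.

Both results follow from a reciprocity law between twists and Galois conjugates of Hopf links, valid for every fusion subcategory of a modular category.
\end{abstract}

\section{Introduction}

The conformal weights of a rational conformal field theory are rational numbers \cite{AM, V}. Their common denominator is a basic invariant of the theory, as it is the level of the projective action of the modular group on torus one-point functions \cite{Ba, NS2, DLN}. Taking an orbifold introduces twisted modules, and with them new denominators. The problem treated here is to bound the new denominators in terms of the old ones.

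For a holomorphic vertex operator algebra and an automorphism of order $n$, van Ekeren, M\"oller and Scheithauer proved that the twisted conformal weights lie in $\frac1{n^2}\Z$ \cite{EMS}, extending work of Dong, Li and Mason \cite{DLM}. In general one can apply Etingof's form of Vafa's theorem \cite{E} to the orbifold, but the resulting bound grows with the global dimension. The Cauchy theorem of \cite{BNRW} identifies the primes in the denominators, but not their powers. We know of no earlier bound that depends only on the old denominator and on $n$.

We call a vertex operator algebra \emph{strongly rational} if it is simple, self-dual, of CFT type, $C_2$-cofinite and rational. We write $\zeta_m=e^{2\pi i/m}$.

\begin{introthm}
Let $V$ be strongly rational, and suppose that the conformal weights of its irreducible modules lie in $\frac1N\Z$. Let $g$ be an automorphism of order $n$ and let $h$ be the conformal weight of an irreducible $g$-twisted module $W$. Then
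\[
h\in\frac{1}{2n^2N}\,\Z .
\]
One has $h\in\frac1{n^2N}\Z$ if and only if the simple $V^g$-submodules of $W$ have categorical dimension in $\Q(\zeta_{nN})$. This is always the case if $n$ is odd or if $8$ divides $nN$.
\end{introthm}

This is Theorem \ref{thm:voa}. No unitarity or positivity of conformal weights is assumed. The denominator $n^2N$ occurs for every $n$, and the factor $2$ cannot be dropped; see Example \ref{ex:voa}.

The proof is categorical and has three ingredients. Open Hopf links show that the untwisted sector is preserved by a large subgroup of the modular group. The congruence subgroup theorem \cite{NS2, DLN} allows us to replace this subgroup by a finite matrix group. In that group, a single matrix identity compares the twists in the twisted and untwisted sectors. We now describe the categorical statement and its other consequences.

\subsection{A reciprocity law for Hopf links}

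All categories are over $\CC$, and our reference for them is \cite{EGNO}. The Drinfeld center $\cZ(\cC)$ of a spherical fusion category $\cC$ is modular \cite{Mu2}. The order of its twist is the \emph{Frobenius--Schur exponent} $\FS(\cC)$ \cite{NS1}. For a finite group $G$ one has $\FS(\Rep\, G)=\exp(G)$.

Let $\cM$ be a modular category with braiding $c$, and let $\Irr(\cM)$ be its set of simple objects. For simple $X$ and $Y$ we denote by $d_X$ the dimension, by $\theta_X$ the twist, and by
\[
S_{X,Y}=\mathrm{tr}\left(c_{Y,X^*}\circ c_{X^*,Y}\right)
\]
the Hopf link. The centralizer $\cE'$ of a fusion subcategory $\cE$ consists of the objects having trivial monodromy with all objects of $\cE$.

\begin{introthm}
Let $\cE$ be a fusion subcategory of a modular category $\cM$. Let $n=\FS(\cE)$ and let $N$ be the order of the twist of $\cE'$. Then every simple object $X$ of $\cM$ satisfies
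\[
\theta_X^{\,n^2N}=\begin{cases}\ \ 1&\text{if } d_X\in\Q(\zeta_{nN}),\\ -1&\text{otherwise,}\end{cases}
\]
and the second case does not occur for odd $n$. Moreover, let $\sigma\in\Gal(\overline\Q/\Q(\zeta_{nN}))$ and write $\sigma(\zeta_{2nN})=\zeta_{2nN}^{\ell}$. Then
\[
\sigma(S_{X,Y})=\theta_X^{\,n(\ell-1)}\,S_{X,Y}\qquad\text{for all } X\in\Irr(\cM),\ Y\in\Irr(\cE').
\]
\end{introthm}

This is Theorem \ref{thm:main} together with Corollary \ref{cor:components}. For instance, let $\cM$ be the Ising category and let $\cE=\cE'$ be generated by the fermion, so that $n=N=2$. The Theorem then deduces that the remaining simple object has twist of order $16$ from the fact that its dimension $\sqrt2$ is not in $\Q(i)$.

The Galois action on Hopf links goes back to \cite{dBG, CG}. Letting a subgroup of finite index in the modular group act on one sector is standard in orbifold theory \cite{DLM, EMS}, and it is used for super-modular categories in \cite{BRWZ}. Schopieray \cite{Sch} has recently studied the Galois action that a modular extension induces on a pseudounitary ribbon category, and the number fields of that category. Our question goes in the opposite direction, from the subcategory to the ambient category.

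\subsection{Exponents of graded extensions}

If $K$ is a normal subgroup of a finite group $\Gamma$, then $\exp(\Gamma)$ divides $\exp(\Gamma/K)\exp(K)$. This fails for fusion categories, already for pointed ones, whose exponents are known by \cite{NS1, Na}. The correct general statement is the following.

\begin{introthm}
Let $\cC=\bigoplus_{g\in G}\cC_g$ be a faithfully graded spherical fusion category. Put $n=\exp(G)$ and $N=\FS(\cC_e)$. Then $\FS(\cC)$ divides $2n^2N$. It divides $n^2N$ if and only if all dimensions of objects of $\cC$ lie in $\Q(\zeta_{nN})$. This is always the case if $n$ is odd or if $8$ divides $nN$.
\end{introthm}

This is Theorem \ref{thm:graded}. The value $n^2N$ is attained for every pair $(n,N)$, see Example \ref{ex:pointed}.

The exponent of a semisimple Hopf algebra $H$ equals $\FS(\Rep\, H)$ \cite{EG, NS1}, and the dimensions in $\Rep\, H$ are integers. The primitive idempotents of a central Hopf subalgebra $\CC^G$ give a faithful $G$-grading of $\Rep\, H$. Hence:

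\begin{introcor}
Let $H$ be a semisimple Hopf algebra over $\CC$ with a central Hopf subalgebra $\CC^G$, and let $\overline H=H/H(\CC^G)^+$. Then $\exp(H)$ divides $\exp(G)^2\exp(\overline H)$.
\end{introcor}

Ng and Schauenburg proved that the Frobenius--Schur exponent of a modular category is the order of its own twist \cite{NS1}. Our last result extends this to degenerate braidings.

\begin{introthm}
Let $\cB$ be a ribbon fusion category whose twist has order $N$, and let $\cE$ be its M\"uger center. Then
\[
N\ \mid\ \FS(\cB)\ \mid\ \FS(\cE)^2\,N .
\]
\end{introthm}

This is Theorem \ref{thm:ribbon}. Example \ref{ex:dihedral} shows that the square is necessary.

\section{Modular categories}

We collect the known results that are needed. Let $\cM$ be modular and let $K$ be the complex vector space with basis $e_X$, $X\in\Irr(\cM)$. We regard $S=(S_{X,Y})$ and $T=\mathrm{diag}(\theta_X)$ as operators on $K$. The matrix $S$ is symmetric, $S_{X,\one}=d_X\neq0$, and
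\begin{equation}\label{eq:S2}
S^2=\dim(\cM)\,C,
\end{equation}
where $Ce_X=e_{X^*}$. The operator $C$ commutes with $S$ and $T$.

For a simple object $E$, let $F_E$ be the operator on $K$ of tensoring with $E$. Let $D_E$ be the diagonal operator of open Hopf links, $D_Ee_Y=(S_{E,Y}/d_Y)\,e_Y$. Verlinde's formula states that
\begin{equation}\label{eq:verlinde}
SF_ES^{-1}=D_E .
\end{equation}
For all of this see \cite[\S\S 8.13, 8.14]{EGNO}. Open Hopf links detect centralizers:

\begin{thm}\label{thm:mueger}\textup{\cite{Mu1}, \cite[\S\S 8.20, 8.21]{EGNO}}
Let $\cE$ be a fusion subcategory of $\cM$. A simple object $Y$ lies in $\cE'$ if and only if $S_{E,Y}=d_Ed_Y$ for all $E\in\Irr(\cE)$. Moreover $\cE''=\cE$.
\end{thm}

The matrices $S$ and $T$ define a projective representation of $\SL_2(\Z)$, which can be lifted to a linear one. We fix such a lift $\rho$, so that
\[
s:=\rho\begin{pmatrix}0&-1\\1&0\end{pmatrix}\qquad\text{and}\qquad t:=\rho\begin{pmatrix}1&1\\0&1\end{pmatrix}
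\]
are non-zero multiples of $S$ and $T$. For $a,b\in\Z/L$ and $\ell\in(\Z/L)^\times$ put
\[
x(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad y(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad \delta(\ell)=\begin{pmatrix}\ell&0\\0&\ell^{-1}\end{pmatrix}.
\]

\begin{thm}\label{thm:DLN}\textup{\cite[Theorem II]{DLN}}
Let $L$ be a multiple of the order of $t$. Then $\rho$ factors through $\SL_2(\Z/L)$ and its matrices have entries in $\Q(\zeta_L)$. If $\sigma\in\Gal(\overline\Q/\Q)$ satisfies $\sigma(\zeta_L)=\zeta_L^\ell$, then
\[
\sigma(s)=\rho(\delta(\ell))\,s=s\,\rho(\delta(\ell))^{-1}.
\]
\end{thm}

In \cite{DLN} the matrix $\sigma(s)s^{-1}$ is given as $t^\ell s\,t^{\ell^{-1}}s\,t^\ell s^{-1}$, and the corresponding word in $\SL_2(\Z/L)$ equals $\delta(\ell)$. We will also use that
\begin{equation}\label{eq:y}
\rho(y(a))=s\,t^{-a}s^{-1}\ \text{ is a non-zero multiple of }\ ST^{-a}S^{-1}.
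\end{equation}

\section{Restriction of half-braidings}

\begin{lem}\label{lem:restrict}
Let $\cD$ be a fusion subcategory of a spherical fusion category $\cC$. Let $Z$ be an object of $\cZ(\cC)$ whose twist is a scalar $\vartheta$. If the underlying object of $Z$ has a non-zero summand in $\cD$, then $\vartheta^{\FS(\cD)}=1$.
\end{lem}

\begin{proof}
Let $\gamma_W:Z\otimes W\to W\otimes Z$ be the half-braiding. Write $Z=Z_0\oplus Z_1$ in $\cC$, where $Z_0\in\cD$ and $Z_1$ has no simple summand in $\cD$. Let $\iota:Z_0\to Z$ and $\pi:Z\to Z_0$ be the inclusion and the projection.

For $W\in\cD$, Frobenius reciprocity shows that neither $Z_1\otimes W$ nor $W\otimes Z_1$ has a simple summand in $\cD$. So $\gamma_W$ restricts to an isomorphism $\gamma^0_W:Z_0\otimes W\to W\otimes Z_0$. These isomorphisms make $Z_0$ an object of $\cZ(\cD)$.

The twist of $Z$ is the partial trace of $\gamma_Z$ over the right tensor factor. By naturality of $\gamma$,
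\[
(\pi\otimes\Id_Z)\circ\gamma_Z\circ(\iota\otimes\Id_Z)=\gamma_{Z_0}\circ(\iota\otimes\pi)=(\Id_{Z_0}\otimes\iota)\circ\gamma^0_{Z_0}\circ(\Id_{Z_0}\otimes\pi).
\]
The partial trace of the left side is $\vartheta\,\Id_{Z_0}$. Since $\pi\circ\iota=\Id_{Z_0}$, the partial trace of the right side is the twist of $Z_0$ in $\cZ(\cD)$. As $Z_0\ne0$, the claim follows.
\end{proof}

For a ribbon fusion category $\cB$ there are two embeddings into $\cZ(\cB)$, namely $X\mapsto X^+=(X,c_{X,\bullet})$ and $X\mapsto X^-=(X,c_{\bullet,X}^{-1})$. Their images $\cB^+$ and $\cB^-$ are each other's centralizers \cite{Mu2}. For simple $X$, the twist of $X^\pm$ is $\theta_X^{\pm1}$.

\begin{cor}\label{cor:components}
Let $\cE$ be a fusion subcategory of a modular category $\cM$, and let $X,Y\in\Irr(\cM)$. If $Y$ is a summand of $E\otimes X$ for some $E\in\Irr(\cE)$, then $(\theta_Y/\theta_X)^{\FS(\cE)}=1$.
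\end{cor}

\begin{proof}
The object $Y^+\otimes(X^*)^-$ of $\cZ(\cM)$ has scalar twist $\theta_Y/\theta_X$. Its underlying object $Y\otimes X^*$ contains $E$. Apply Lemma \ref{lem:restrict}.
\end{proof}

\section{A normal closure in $\SL_2(\Z/L)$}

The following Lemma is in the spirit of Wohlfahrt's theorem on the level of a congruence subgroup \cite{W}. The identity \eqref{eq:gauss} is the usual Gauss decomposition, which also underlies the Dennis--Stein symbols of algebraic $K$-theory. We apply it twice, with opposite signs.

\begin{lem}\label{lem:group}
Let $n,N$ be positive integers and let $L$ be a positive multiple of $2nN$. Let $\Lambda\subset\SL_2(\Z/L)$ be the subgroup generated by $x(1)$ and $y(n)$. Let $\Lambda_0$ be a normal subgroup of $\Lambda$ containing $x(N)$.
\begin{enumerate}
\item Let $\ell$ be an integer prime to $L$ with $\ell\equiv1\bmod nN$. Then $\delta(\ell)\in\Lambda$, and
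\[
\delta(\ell)\equiv y\big(n(\ell-1)\big)\bmod\Lambda_0,\qquad y\big(2n(\ell-1)\big)\in\Lambda_0 .
\]
\item One has $y(2n^2N)\in\Lambda_0$. If $n$ is odd, then $y(n^2N)\in\Lambda_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Whenever $1+ab=\ell$, we have
\begin{equation}\label{eq:gauss}
x(b)\,y(a)=\begin{pmatrix}\ell&b\\a&1\end{pmatrix}=y(a\ell^{-1})\,\delta(\ell)\,x(b\ell^{-1}).
\end{equation}
Take $(a,b)=\pm\big(n,(\ell-1)/n\big)$. Then $N$ divides $b$, so $x(b)$ and $x(b\ell^{-1})$ lie in $\Lambda_0$. Also $y(a)$ and $y(a\ell^{-1})$ lie in $\Lambda$. Hence $\delta(\ell)\in\Lambda$ and
\[
\delta(\ell)\equiv y(a-a\ell^{-1})=y\big(\pm n(\ell-1)\ell^{-1}\big)\bmod\Lambda_0
\]
for both signs. Thus the class of $y(n(\ell-1)\ell^{-1})$ has order at most two. As $\ell$ is odd, this class equals its $\ell$-th power, which is the class of $y(n(\ell-1))$.

(2) The multiples $a$ of $n$ with $y(a)\in\Lambda_0$ form a subgroup $m\Z$ of $\Z$, and $m$ divides $L$. Let $p$ be a prime divisor of $L$ and write $L=p^kL'$ with $p\nmid L'$. We bound the $p$-adic valuation $v_p(m)$.

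Suppose that $p\mid n$. Choose $\ell$ with $\ell\equiv1+nN\bmod p^{k+1}$ and $\ell\equiv1\bmod L'$. Then $\ell$ satisfies the hypotheses of (1), and $v_p(\ell-1)=v_p(nN)$. By (1), $m$ divides $2n(\ell-1)$, and so $v_p(m)\le v_p(2n^2N)$.

Suppose that $p\nmid n$. Choose $\epsilon$ with $\epsilon\equiv1\bmod p^k$ and $\epsilon\equiv0\bmod L'$. Then $n$ divides $\epsilon$, so $w=x(\epsilon)y(-\epsilon)x(\epsilon)$ lies in $\Lambda$. It is congruent to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ modulo $p^k$ and to the identity modulo $L'$. Therefore
\[
y(-\epsilon N)=w\,x(\epsilon N)\,w^{-1}\in\Lambda_0,
\]
and $v_p(m)\le v_p(N)$.

Together these bounds show that $m$ divides $\gcd(2,n)\,n^2N$.
\end{proof}

\section{Twists and Hopf links}

\begin{thm}\label{thm:main}
Let $\cE$ be a fusion subcategory of a modular category $\cM$. Let $n$ and $N$ be positive integers such that
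\begin{enumerate}
\item[\textup{(a)}] $\theta_X^n=\theta_Y^n$ whenever $X,Y$ are simple and $Y$ is a summand of $E\otimes X$ for some $E\in\Irr(\cE)$;
\item[\textup{(b)}] $\theta_Y^N=1$ for all $Y\in\Irr(\cE')$.
\end{enumerate}
Then the following hold for every $X\in\Irr(\cM)$.
\begin{enumerate}
\item $\theta_X^{2n^2N}=1$, and $\theta_X^{n^2N}=1$ if $n$ is odd.
\item Let $\sigma\in\Gal(\overline\Q/\Q(\zeta_{nN}))$ with $\sigma(\zeta_{2nN})=\zeta_{2nN}^\ell$, and let $Y\in\Irr(\cE')$. Then $\sigma(S_{X,Y})=\theta_X^{n(\ell-1)}S_{X,Y}$.
\item $\theta_X^{n^2N}=1$ if and only if $d_X\in\Q(\zeta_{nN})$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $K_0\subset K$ be the span of the $e_Y$ with $Y\in\Irr(\cE')$. By Theorem \ref{thm:mueger},
\[
K_0=\{v\in K\ |\ D_Ev=d_Ev\ \text{ for all }E\in\Irr(\cE)\}.
\]
Hypothesis (a) says that $T^n$ commutes with $F_E$ for all $E\in\Irr(\cE)$. By \eqref{eq:verlinde}, the operator $ST^nS^{-1}$ then commutes with the corresponding $D_E$. Hence it preserves $K_0$.

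Let $L$ be a common multiple of $2nN$ and of the order of $t$, and let $\Lambda\subset\SL_2(\Z/L)$ be as in Lemma \ref{lem:group}. By Theorem \ref{thm:DLN} this group acts on $K$. It preserves $K_0$: the generator $x(1)$ acts diagonally, and for $y(n)$ we use \eqref{eq:y}. Let $\Lambda_0$ be the normal subgroup of elements of $\Lambda$ that act on $K_0$ by scalars. It contains $x(N)$ by hypothesis (b), so Lemma \ref{lem:group} applies.

(1) Put $m=\gcd(2,n)\,n^2N$. By Lemma \ref{lem:group}(2), the operator $ST^mS^{-1}$ is a scalar on $K_0$. Since $e_\one\in K_0$, the vector
\[
S^{-1}e_\one=\frac1{\dim(\cM)}\sum_{X\in\Irr(\cM)}d_X\,e_X
\]
is an eigenvector of $T^m$. None of its coordinates vanishes, so $\theta_X^m=\theta_\one^m=1$ for all $X$.

(2) By (1) the assertion depends only on $\ell$ modulo $2nN$. We may thus assume that $\sigma(\zeta_L)=\zeta_L^\ell$. Put $k=n(\ell-1)$. By Lemma \ref{lem:group}(1) and \eqref{eq:y}, the restriction of $\rho(\delta(\ell))^{-1}$ to $K_0$ is a non-zero multiple of that of $ST^kS^{-1}$. By Theorem \ref{thm:DLN}, the restriction of $\sigma(S)$ to $K_0$ is therefore a non-zero multiple of that of
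\[
S^2T^kS^{-1}=T^kS .
\]
Here we used that $S^2$ commutes with $T$, by \eqref{eq:S2}. So there is a constant $\kappa$ with
\[
\sigma(S_{X,Y})=\kappa\,\theta_X^k\,S_{X,Y}\qquad\text{for all } X\in\Irr(\cM),\ Y\in\Irr(\cE').
\]
Setting $X=Y=\one$ gives $\kappa=1$.

(3) The case $Y=\one$ of (2) reads
\begin{equation}\label{eq:dim}
\sigma(d_X)=\theta_X^{n(\ell-1)}d_X ,
\end{equation}
and $n(\ell-1)$ is a multiple of $n^2N$. If $\theta_X^{n^2N}=1$, then $d_X$ is fixed by all of $\Gal(\overline\Q/\Q(\zeta_{nN}))$ and so lies in $\Q(\zeta_{nN})$.

Conversely let $d_X\in\Q(\zeta_{nN})$. By (1) we may assume that $n$ is even. Then $1+nN$ is prime to $2nN$, so there is a $\sigma$ with $\ell=1+nN$. It fixes $d_X\ne0$, and \eqref{eq:dim} gives $\theta_X^{n^2N}=1$.
\end{proof}

By Corollary \ref{cor:components}, hypothesis (a) holds for $n=\FS(\cE)$. This proves Main Theorem 2.

\begin{cor}\label{cor:eight}
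In the situation of Theorem \ref{thm:main}, suppose that $8\mid nN$ and that $d_X$ is a sum of numbers whose squares lie in $\Q(\zeta_N)$. Then $\theta_X^{n^2N}=1$.
\end{cor}

\begin{proof}
We may assume that $n$ is even. The integer $j=1+nN/2$ is prime to $2nN$. It satisfies $j\equiv1\bmod N$ and $j^2\equiv1+nN\bmod 2nN$. Choose $\tau\in\Gal(\overline\Q/\Q)$ with $\tau(\zeta_{2nN})=\zeta_{2nN}^j$. Then $\tau$ fixes $\Q(\zeta_N)$, so it changes each summand of $d_X$ at most by a sign. Thus $\sigma=\tau^2$ fixes $d_X$, and \eqref{eq:dim} with $\ell=1+nN$ gives the claim.
\end{proof}

\begin{rem}\label{rem:dims}
Let $\cD$ be a spherical fusion category. The object $I(U)\in\cZ(\cD)$ induced from $U\in\cD$ has underlying object $\bigoplus_{W\in\Irr(\cD)}W\otimes U\otimes W^*$, so $d_U=d_{I(U)}/d_{I(\one)}$. The dimensions in $\cD$ and those in $\cZ(\cD)$ therefore generate the same field.

The case $\cE=\cVec$, $n=1$ of Theorem \ref{thm:main} is the result of \cite{NS2} that the Hopf links of a modular category with $\theta^N=1$ lie in $\Q(\zeta_N)$. In particular all dimensions in $\cD$ lie in $\Q(\zeta_{\FS(\cD)})$.
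\end{rem}

\section{Exponents of graded and of ribbon categories}

\begin{thm}\label{thm:graded}
Let $\cC=\bigoplus_{g\in G}\cC_g$ be a faithfully graded spherical fusion category, $n=\exp(G)$ and $N=\FS(\cC_e)$. Then $\FS(\cC)\mid 2n^2N$. One has $\FS(\cC)\mid n^2N$ if and only if all dimensions in $\cC$ lie in $\Q(\zeta_{nN})$. This holds if $n$ is odd or $8\mid nN$.
\end{thm}

\begin{proof}
Let $\cM=\cZ(\cC)$. We use the subcategory $\cE\simeq\Rep\, G$ of $\cM$ from \cite{GNN}. Its object $E_\pi$ attached to a representation $\pi$ is a direct sum of $\dim\pi$ copies of $\one$, whose half-braiding with $\cC_g$ is given by $\pi(g^{-1})$. The twist of $E_\pi$ is trivial.

Let $X\in\cM$ have underlying object $\bigoplus_g X_g$ with $X_g\in\cC_g$. The half-braiding of $X$ with $\one$ is trivial, so the monodromy of $E_\pi$ and $X$ is
\[
\bigoplus_{g\in G}\pi(g^{-1})\otimes\Id_{X_g}.
\]
Its $n$-th power is the identity. The balancing axiom now gives hypothesis (a) of Theorem \ref{thm:main}. The same formula shows that $X\in\cE'$ if and only if $X=X_e$. So hypothesis (b) follows from Lemma \ref{lem:restrict} with $\cD=\cC_e$.

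Parts (1) and (3) of Theorem \ref{thm:main} and Remark \ref{rem:dims} give all assertions except the one for $8\mid nN$. For that case let $U\in\Irr(\cC)$. Then $U\otimes U^*\in\cC_e$, so $d_U^2\in\Q(\zeta_N)$ by Remark \ref{rem:dims}. Every dimension in $\cM$ is a sum of such $d_U$, and Corollary \ref{cor:eight} applies.
\end{proof}

\begin{ex}\label{ex:pointed}
For a finite group $\Gamma$ and $\omega\in H^3(\Gamma,\CC^\times)$, the number $\FS(\cVec_\Gamma^\omega)$ is the least common multiple of $|A|\cdot\mathrm{ord}(\omega|_A)$ over the cyclic subgroups $A\subset\Gamma$ \cite[\S9]{NS1}.

Take $\Gamma=\Z/nN$ and let $\omega$ be $N$ times a generator of $H^3(\Gamma,\CC^\times)\cong\Z/nN$. Then $\omega$ has order $n$ and is trivial on the subgroup of order $N$. So $\cC=\cVec^\omega_\Gamma$ is graded by $\Z/n$, with $\FS(\cC_e)=N$ and $\FS(\cC)=n^2N$.

The Ising category is graded by $\Z/2$ with trivial component $\cVec_{\Z/2}$, so $n=N=2$. Its exponent is $16=2n^2N$.
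\end{ex}

\begin{thm}\label{thm:ribbon}
Let $\cB$ be a ribbon fusion category with twist of order $N$ and M\"uger center $\cE$, and let $n=\FS(\cE)$. Then $N\mid\FS(\cB)\mid n^2N$.
\end{thm}

\begin{proof}
Let $\cM=\cZ(\cB)$. The first divisibility holds because $\cB^+\subset\cM$.

Identify $\cE$ with $\cB^+\cap\cB^-$. Since $\cB^+$ and $\cB^-$ are each other's centralizers, $\cE$ is the centralizer of the fusion subcategory that they generate. By Theorem \ref{thm:mueger} that subcategory is $\cE'$. So every simple object of $\cE'$ is a summand of some $X^+\otimes Y^-$ with $X,Y\in\Irr(\cB)$, and its twist is $\theta_X/\theta_Y$. This gives hypothesis (b) of Theorem \ref{thm:main}. Hypothesis (a) is Corollary \ref{cor:components}.

For $X\in\Irr(\cB)$ we have $\theta_{X^+}^{n^2N}=1$, so $d_X\in\Q(\zeta_{nN})$ by Theorem \ref{thm:main}(3). Every dimension in $\cM$ is a sum of such $d_X$. A second application of Theorem \ref{thm:main}(3) shows that $\theta^{n^2N}=1$ on all of $\cM$.
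\end{proof}

\begin{ex}\label{ex:dihedral}
Let $\Gamma$ be the dihedral group of order $8$. Let $\omega\in H^3(\Gamma,\CC^\times)\cong H^4(\Gamma,\Z)$ be twice the second Chern class of its two-dimensional irreducible representation. Then $\omega$ is trivial on all subgroups of order $2$. On the cyclic subgroup of order $4$ it is twice a generator, and so has order $2$. Hence the twist of $\cM=\cZ(\cVec_\Gamma^\omega)$ has order $8$.

By Lemma \ref{lem:restrict}, the simple objects of $\cM$ supported on elements of order at most $2$ satisfy $\theta^2=1$. So there is a simple object $Y$, supported on the elements of order $4$, whose twist has order $8$.

Let $A\subset\Gamma$ be a Klein four-group and let $\cB\subset\cM$ consist of the objects supported on $A$. Its twist satisfies $\theta^2=1$. It is the centralizer of $\Rep(\Gamma/A)$, so its M\"uger center is $\Rep(\Z/2)$. Let $X$ be a simple object supported on the involutions outside $A$. Then $Y\otimes X^*\in\cB$, and $\theta_Y/\theta_X$ has order $8$. By Corollary \ref{cor:components} and Theorem \ref{thm:ribbon} we get $\FS(\cB)=8$, while $n=N=2$. So $n^2N$ cannot be replaced by $nN$ in Theorem \ref{thm:ribbon}.
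\end{ex}

\section{Conformal weights of twisted modules}

Let $V$ be strongly rational and let $g$ be an automorphism of order $n$. Let $V^j$, $j\in\Z/n$, be the eigenspaces of $g$, so that $V^0=V^g$. We use the following known results.
\begin{enumerate}
\item The modules of a strongly rational vertex operator algebra form a modular category with twist $e^{2\pi iL_0}$ \cite{H}.
\item $V^g$ is strongly rational \cite{Mi, CM}.
\item The $V^j$ are simple $V^g$-modules with $V^j\otimes V^k\cong V^{j+k}$ \cite{CM, McR}.
\item If a $V^g$-module $Y$ has trivial monodromy with $V$, then $V\otimes Y$ is an untwisted $V$-module. On such modules, $Y\mapsto V\otimes Y$ is a braided tensor functor that preserves twists, and hence dimensions \cite{CKM}.
\end{enumerate}
In the last two statements $\otimes$ is the tensor product of $V^g$-modules.

\begin{thm}\label{thm:voa}
Suppose that the conformal weights of the irreducible $V$-modules lie in $\frac1N\Z$. Let $X$ be a simple $V^g$-module of conformal weight $h_X$. Then $2n^2Nh_X\in\Z$. One has $n^2Nh_X\in\Z$ if and only if $d_X\in\Q(\zeta_{nN})$, and this holds if $n$ is odd or $8\mid nN$.

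The same statements hold for the conformal weight $h$ of an irreducible $g$-twisted $V$-module $W$, with $X$ any simple $V^g$-submodule of $W$.
\end{thm}

\begin{proof}
Let $\cM$ be the category of $V^g$-modules and let $\cE$ be the fusion subcategory with simple objects $V^j$. These objects are invertible, have trivial twist and have order dividing $n$. So the monodromy of $V^j$ with a simple object $X$ is an $n$-th root of unity, and by the balancing axiom it equals $\theta_{V^j\otimes X}/\theta_X$. This is hypothesis (a) of Theorem \ref{thm:main}.

Let $Y\in\Irr(\cE')$. Then $V\otimes Y$ is a $V$-module containing $Y$. Hence the eigenvalues of $L_0$ on $Y$ lie in $\frac1N\Z$, which is hypothesis (b). Theorem \ref{thm:main} now gives the assertions on $h_X$, except the one for $8\mid nN$.

For that case note that the monodromies of $V^j$ with $X$ and with $X^*$ are inverse scalars. So $X\otimes X^*\in\cE'$, and $d_X^2$ is the dimension of the $V$-module $V\otimes X\otimes X^*$. It lies in $\Q(\zeta_N)$ by Remark \ref{rem:dims}, and Corollary \ref{cor:eight} applies.

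Finally, $W$ is a direct sum of simple $V^g$-modules, and the eigenvalues of $L_0$ on $W$ lie in $h+\frac1n\Z$. Thus $n^2N(h-h_X)\in\Z$ for every simple $V^g$-submodule $X$ of $W$.
\end{proof}

\begin{ex}\label{ex:voa}
Let $V$ be the lattice vertex operator algebra of $\Z\alpha$ with $(\alpha,\alpha)=2k$, so that $N=4k$. Put $\beta=\alpha/(2kn)$. The automorphism $g=\exp(2\pi i\beta_{(0)})$ has order $n$. Shifting the lattice by $\pm\beta$ gives a $g$-twisted module of conformal weight
\[
\frac{(\beta,\beta)}2=\frac1{n^2N}.
\]

Now let $V$ be the even part of eight free fermions, that is, the simple affine vertex operator algebra of $\mathfrak{so}_8$ at level one. Here $N=2$. Changing the sign of one fermion is an automorphism of order $n=2$. It has a twisted module of conformal weight
\[
\frac1{16}=\frac1{2n^2N}.
\]
\end{ex}

\begin{rem}
Let $V$ have central charge $c$. The transposition of two tensor copies of $V$ has a twisted module of conformal weight $c/16$ \cite{BDM}. Theorem \ref{thm:voa} then says that $Nc$ is an even integer, in agreement with the constraint found by Bantay \cite{Ba}.
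\end{rem}

\end{document}
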